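\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\cl}{\underline{c}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{How Much Coverage Can a Convex Pre-test Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence regions keep their nominal coverage conditional on passing a symmetric, convex pre-test whose null holds. Many pre-tests, such as tests of moment inequalities, are not symmetric. We compute the lowest conditional coverage of the Wald region over all convex pre-tests, for every dimension, every probability of passing and every asymptotic bias of the estimator. A single one-sided $t$-test attains it. Without bias, nominal coverage is guaranteed if and only if the probability of passing is at least $1/2$. The same inequality shows that passing an $F$-test whose null holds cannot lower the coverage of any convex region, symmetric or not, that covers with probability at least $1/2$.
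\end{abstract}

\section{Introduction}

Whether an estimate gets reported often depends on a specification test. \cite{dCDH}, hereafter dCDH, show that this selection is harmless under the null of valid specification: given that the test is passed, the usual confidence region covers at least as often as it claims to. Their proof uses the Gaussian correlation inequality, so the acceptance region must be convex and symmetric around the mean of the statistic. Symmetry fails in several applications. Instrument validity implies inequalities rather than equalities. Researchers may only worry about pre-trends of one sign. Even a two-sided test is no longer symmetric around the mean once its own null is slightly violated.

\medskip
To state the problem, let $\widehat\beta$ be an asymptotically normal estimator of $\beta_0\in\R^p$, and consider the Wald region
$$\mathrm{CR}:=\left\{\beta\in\R^p:(\widehat\beta-\beta)'\widehat\Sigma_\beta^{-1}(\widehat\beta-\beta)\le r^2\right\},$$
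where $r^2$ is the $1-\alpha$ quantile of a $\chi^2_p$ distribution. Its nominal coverage is $\NC:=1-\alpha$. Call a pre-test \emph{convex} if it is passed when an asymptotically normal statistic falls in a convex set. Let $\pi$ be the limit of the probability of passing. Let $\UC$ and $\CC$ be the limits of the probability that $\mathrm{CR}$ contains $\beta_0$, unconditionally and given that the pre-test is passed. If $\UC=1-\alpha$, any selection event satisfies $\CC\ge1-\alpha/\pi$, and nothing better holds in general. We ask what can be guaranteed for convex pre-tests.

\subsubsection*{Results under the null}

Suppose that $\widehat\beta$ has no asymptotic bias. Our main result is that, for every $p$, every $\alpha$ and every convex pre-test,
\begin{equation}\label{eq:intro}
\pi\ge1/2\quad\Longrightarrow\quad\CC\ge\NC.
\end{equation}
The pre-test may involve any number of restrictions, even infinitely many. Its statistic may have any mean and any correlation with $\widehat\beta$. The constant $1/2$ is optimal, and for each $\pi<1/2$ we give the exact minimum of $\CC$. When $\pi>1/2$, we also characterize the pre-tests for which $\CC=\NC$.

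\medskip
The underlying inequality involves a ball and a convex set, and their roles can be exchanged. If the pre-test is an $F$-test whose null holds, then $\CC\ge\UC$ for every convex confidence region with $\UC\ge1/2$. This covers one-sided simultaneous bands.

\subsubsection*{Results under the alternative}

When $\widehat\beta$ is asymptotically biased, we again obtain the exact minimum of $\CC$. No convex pre-test does worse than the worst one-sided $t$-test with the same $\pi$. The worst case over all dimensions, covariance matrices and acceptance regions is therefore a minimum over a single correlation coefficient.

\subsubsection*{Related literature and outline of the paper}

Theorem 1 of dCDH applies \cite{royen} to two symmetric convex sets. Their Lemma 1 allows one of the two sets to be a half-space, and they leave out tests of several moment inequalities. We dispense with the symmetry of one set altogether, when the other is a Wald ball. We do not obtain \eqref{eq:intro} for all symmetric convex confidence regions; Section \ref{sec:other} says what we can prove in that case.

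\medskip
Several correlation inequalities for non-symmetric sets are known. \cite{SW} treat a convex set and a strip, and \cite{NT} treat two convex sets; see also \cite{MNT}. These results require a condition on Gaussian barycenters, which one-sided tests violate in general. \cite{LL}, extending \cite{CE}, show that a centered ball is positively correlated with any convex set containing the origin. This covers pre-tests that are functions of $\widehat\beta$ alone. In our problem the ball constrains only some of the coordinates, and containing the origin is then not enough. \cite{fogarty} proves an analogue of Anderson's theorem for convex sets of probability at least $1/2$. He compares two Gaussian laws rather than conditioning on an event. Moment comparisons between convex sets and half-spaces appear in Section 7 of \cite{livshyts}. Finally, \cite{lee} modify confidence intervals to account for polyhedral selection, whereas we study the unmodified region.

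\medskip
Our proofs borrow three ideas. Symmetrizing a set repeatedly until it becomes a half-space goes back to \cite{ehrhard}. Reducing a correlation problem to the plane, and replacing a concave boundary by a chord, follows \cite{SW}. Pairing opposite points through Ehrhard's inequality is also the mechanism in \cite{fogarty}. The main new step is that symmetrization can be oriented so that it never increases the overlap of a convex set with a given ball.

\medskip
Section \ref{sec:null} treats unbiased estimators and Section \ref{sec:alt} biased ones. Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Results under the null hypothesis}\label{sec:null}

\subsection{Set-up and examples}

Let $\widehat Z_1:=\widehat\Sigma_\beta^{-1/2}(\widehat\beta-\beta_0)$, and let $\widehat Z_2\in\R^q$ be the statistic on which the pre-tests are based. The distribution of the data, and thus $\beta_0$, may vary with $n$.

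\begin{hyp}\label{hyp}~
\begin{enumerate}
\item For some positive semidefinite covariance matrix,
$$(\widehat Z_1,\widehat Z_2)\stackrel{d}{\longrightarrow}(Z_1,Z_2)\sim\mathcal N\left(\begin{pmatrix}\mu_1\\\mu_2\end{pmatrix},\begin{pmatrix}I_p&\Sigma_{12}\\\Sigma_{12}'&\Sigma_{22}\end{pmatrix}\right).$$
\item The pre-tests are passed on the event $\mathcal P_n:=\{T_{j,n}\le c_{j,n},\ j=1,\dots,J\}$. Here $T_{j,n}=T_j(\widehat Z_2)+o_P(1)$ for a real-valued convex function $T_j$, and $c_{j,n}\stackrel{P}{\to}c_j\in\R$. The function $T:=\max_j(T_j-c_j)$ satisfies $P(T(Z_2)<0)>0$.
\end{enumerate}
\end{hyp}

We let $A:=\{T\le0\}$ and $\pi:=P(Z_2\in A)$. The appendix shows that $P(\mathcal P_n)\to\pi$ and that $\CC:=\lim_nP(\beta_0\in\mathrm{CR}\mid\mathcal P_n)$ exists. Assumption 1 of dCDH is the special case where $\mu_1=0$, $\mu_2=0$, $\Sigma_{22}$ is nonsingular, and each $T_j$ is even and nonnegative with $T_j(0)=0<c_j$. Of these restrictions, Theorem \ref{thm:main} keeps only $\mu_1=0$.

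\medskip\noindent\textbf{Example (moment inequalities).} Suppose the identifying assumption implies $\theta_0\le0$ coordinatewise, as with the instrument inequalities of \cite{BP}. Let $\widehat t_k$ be the $t$-statistic of the $k$-th coordinate. Consider a test based on $\max_k\widehat t_k$ or on $\sum_k\max(\widehat t_k,0)^2$, with a critical value converging to a positive constant. Under a fixed distribution, the $\widehat t_k$ of the slack inequalities tend to $-\infty$ and do not matter asymptotically. Let $\widehat Z_2$ collect the others. Assumption \ref{hyp} then holds under joint asymptotic normality, and $\pi\ge1/2$ whenever the test has asymptotic level at most $1/2$.

\medskip\noindent\textbf{Example (difference-in-differences).} Let $\widehat Z_2$ collect the standardized pre-trend estimators. One-sided pre-trend tests satisfy Assumption \ref{hyp}. So do the usual $F$- and sup-$t$ tests when trends differ by $O(n^{-1/2})$ before the baseline period but are parallel afterwards. In that case $\mu_1=0$ and $\mu_2\ne0$, and $\pi\ge1/2$ means that the test has power at most $1/2$.

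\subsection{Main results}

Throughout, $X=(X_1,\dots,X_p)'\sim\mathcal N(0,I_p)$, $\Phi$ is the standard normal cdf and $z_\pi:=\Phi^{-1}(\pi)$.

\subsubsection{Conservative inference}

\begin{thm}\label{thm:main}
If Assumption \ref{hyp} holds with $\mu_1=0$, then
\begin{equation}\label{eq:main}
\CC\ \ge\ P\big(\|X\|\le r\ \big|\ X_1\le\min(z_\pi,0)\big).
\end{equation}
The right-hand side equals $1-\alpha$ if $\pi\ge1/2$, and is strictly smaller if $\pi<1/2$. For all $p$ and all $\alpha,\pi\in(0,1)$, equality holds for some one-sided $t$-test.
\end{thm}

The proof has two steps. First, we condition on the part of $Z_2$ that is independent of $Z_1$. Passing the pre-test then means that $Z_1$ lies in a convex set. Among convex sets of given Gaussian measure, a half-space has the smallest overlap with a ball, so we may assume that the pre-test depends on $Z_1$ through one coordinate $y$ only. Second, Ehrhard's inequality shows that the probability of passing given $y$ is $\Phi(h(y))$ for a concave function $h$. Its average over $y$ and $-y$ is non-increasing in $|y|$ wherever it exceeds $1/2$. Hence, when $\pi\ge1/2$, passing cannot favor large values of $|y|$.

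\begin{cor}\label{cor:main}
If Assumption \ref{hyp} holds with $\mu_1=0$ and $\pi\ge1/2$, then conditional on $\mathcal P_n$, the Wald region has asymptotic coverage at least $1-\alpha$, and the Wald test of a true hypothesis on $\beta_0$ has asymptotic size at most $\alpha$.
\end{cor}

When $p=1$ and $\pi\le1/2$, the bound \eqref{eq:main} is $\max\{0,1-\alpha/(2\pi)\}$. For instance, a 95\% interval reported after a convex pre-test that is passed one time in five covers at least 87.5\% of the time. An arbitrary selection rule would only guarantee 75\%.

\subsubsection{Necessary and sufficient condition for exact inference}

Proposition 1 of dCDH characterizes exact inference after $F$- and sup-$t$ tests. The next result applies to every convex pre-test with $\pi>1/2$.

\begin{prop}\label{prop:exact}
Suppose that Assumption \ref{hyp} holds with $\mu_1=0$ and $\pi>1/2$. Then $\CC=1-\alpha$ if and only if $A+\Sigma_{12}'x=A$ for all $x\in\R^p$. In particular, if $A$ contains no line, $\CC=1-\alpha$ if and only if $\Sigma_{12}=0$.
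\end{prop}

The strict inequality on $\pi$ is needed. If $\pi=1/2$ and $A$ is a half-space, then $\CC=1-\alpha$ for every $\Sigma_{12}$, by symmetry.

\subsubsection{Other confidence regions}\label{sec:other}

The acceptance region of an $F$-test is itself a ball. After such a test, the confidence region only has to be convex.

\begin{thm}\label{thm:F}
Suppose that Assumption \ref{hyp} holds with $J=1$, $T_1(x)=x'x$, $\Sigma_{22}=I_q$ and $\mu_2=0$. For any $\mu_1$ and any convex Borel set $C\subset\R^p$ with $P(Z_1\in C)\ge1/2$,
$$\lim_{n\to\infty}P(\widehat Z_1\in C\mid\mathcal P_n)\ \ge\ P(Z_1\in C).$$
The constant $1/2$ cannot be lowered.
\end{thm}

For this pre-test, Theorem \ref{thm:F} removes the symmetry of $C$ from Theorem 1 of dCDH, at all confidence levels above one half. It also extends their result on one-sided intervals from $p=1$ to any $p$.

\medskip
We conjecture that \eqref{eq:intro} holds for every symmetric convex $C$ and every convex pre-test. We have not proved this. When neither set is a ball, Royen's inequality gives the following weaker bound.

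\begin{prop}\label{prop:general}
Suppose that Assumption \ref{hyp} holds with $\mu_1=0$. If $C=-C$ is a convex Borel set with $P(Z_1\in C)=1-\alpha$, then
$\lim_nP(\widehat Z_1\notin C\mid\mathcal P_n)\le\alpha(1+\pi)/(2\pi)$.
\end{prop}

With $\alpha=0.05$ and $\pi=0.95$, this guarantees a coverage above 94.8\%.

\subsection{Testing infinitely many constraints}

Tests of conditional moment inequalities or of stochastic dominance are based on an empirical process, for instance through a one-sided Kolmogorov--Smirnov statistic.

\begin{thm}\label{thm:inf}
Suppose that Assumption \ref{hyp} holds, except that $\widehat Z_2$ takes values in a Banach space, $(Z_1,Z_2)$ is a tight Gaussian element with $Z_1\sim\mathcal N(\mu_1,I_p)$, and the convex functions $T_j$ are continuous. If $\mu_1=0$, then \eqref{eq:main} holds. For any $\mu_1$, inequality \eqref{eq:alt} below holds.
\end{thm}

\section{Results under the alternative}\label{sec:alt}

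We now allow $\mu_1\ne0$, as happens under local violations of the identifying assumption. Let $N\sim\mathcal N(0,1)$ be independent of $X$, and let $e_1$ be the first basis vector. For $b\ge0$, $\pi\in(0,1]$ and $\rho\in[-1,1]$, define
\begin{align*}
c(b,\pi,\rho)&:=P\Big(\|X-be_1\|\le r\ \Big|\ \rho X_1+\sqrt{1-\rho^2}\,N\le z_\pi\Big),\\
\cl(b,\pi)&:=\min_{\rho\in[0,1]}c(b,\pi,\rho).
\end{align*}
Thus $c(b,\pi,\rho)$ is the conditional coverage after a one-sided $t$-test, when the standardized bias has norm $b$.

\begin{thm}\label{thm:alt}
If Assumption \ref{hyp} holds, then
\begin{equation}\label{eq:alt}
\CC\ \ge\ \cl(\|\mu_1\|,\pi).
\end{equation}
For every $\mu_1$ and every $\pi\in(0,1)$, equality holds for some one-sided $t$-test. If $\pi\le1/2$, the minimum defining $\cl$ is attained at $\rho=1$.
\end{thm}

Theorem \ref{thm:alt} does not restrict the relation between $\mu_1$, $\mu_2$ and $\Sigma_{12}$. It also gives the worst case when only bounds on the bias and on $\pi$ are available.

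\begin{cor}\label{cor:alt}
Let $B\ge0$ and $\underline\pi\in(0,1)$. Over all designs satisfying Assumption \ref{hyp} with $\|\mu_1\|\le B$ and $\pi\ge\underline\pi$, the minimum of $\CC$ is $\cl(B,\underline\pi)$.
\end{cor}

The proofs work for any radius $r>0$. The smallest radius for which $\cl(B,\underline\pi)\ge1-\alpha$ is thus the smallest one that is valid after all such pre-tests.

\medskip
Theorem \ref{thm:F} also has content under the alternative. Suppose that the testable part of the identifying assumption holds ($\mu_2=0$) while the untestable part fails ($\mu_1\ne0$). Theorem 3 of dCDH gives $\CC\ge\UC$ in an unspecified neighborhood of the null. After an $F$-test, Theorem \ref{thm:F} gives $\CC\ge\UC$ as long as $\UC\ge1/2$. For a 95\% interval, this includes all biases of up to 1.95 standard errors.

\section{Concluding remarks}\label{sec:concl}

For Wald regions, the symmetry of a convex pre-test can be replaced by the condition that it be passed at least half of the time. Any test of conventional size meets this condition when its null holds. When the condition fails, or when the estimator is biased, the largest possible loss of coverage is that caused by a one-sided $t$-test.

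\medskip
Two limitations remain. First, convexity matters: screening on a large first-stage $F$-statistic, or searching over specifications, is not covered. Second, our argument uses the invariance of a ball under all reflections through its center. It does not apply to a sup-$t$ band reported after a general convex pre-test, and the conjecture in Section \ref{sec:other} is left open.

\appendix
\section{Proofs}

Let $\gamma_k$ be the standard Gaussian measure on $\R^k$, and let $\gamma:=\gamma_1$. A function with values in $[-\infty,\infty]$ is called concave if its hypograph is convex. We use repeatedly that the boundary of a convex subset of $\R^k$ is a null set. We rely on three published results.
\begin{itemize}
\item \cite{ehrhard}: if $L_0,L_1\subset\R^k$ are convex with positive measure and $\lambda\in(0,1)$, then
$$\Phi^{-1}\big(\gamma_k((1-\lambda)L_0+\lambda L_1)\big)\ge(1-\lambda)\Phi^{-1}(\gamma_k(L_0))+\lambda\Phi^{-1}(\gamma_k(L_1)).$$
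\item \cite{borell}: tight Gaussian measures on Banach spaces are log-concave.
\item \cite{royen}: $\gamma_k(K\cap M)\ge\gamma_k(K)\gamma_k(M)$ for convex sets $K=-K$ and $M=-M$. This is used only for Proposition \ref{prop:general}.
\end{itemize}

\subsection{Convex sets and balls}

\begin{lem}\label{lem:ehr}
Let $L\subset\R^k\times\R^l$ be a convex Borel set, with sections $L_w:=\{x:(x,w)\in L\}$. Then $d(w):=\Phi^{-1}(\gamma_k(L_w))$ is concave.
\end{lem}
\pf Let $y_i\le d(w_i)$ with $y_i\in\R$, for $i=0,1$. Both sections have positive measure, and $L_{(1-\lambda)w_0+\lambda w_1}\supset(1-\lambda)L_{w_0}+\lambda L_{w_1}$. Ehrhard's inequality gives $d((1-\lambda)w_0+\lambda w_1)\ge(1-\lambda)y_0+\lambda y_1$.\eop

\begin{lem}\label{lem:int}
Let $J=[s,t]$ with $s+t\ge0$. Let $I$ be an interval, and let $I^*$ be the half-line $\{y\le\Phi^{-1}(\gamma(I))\}$. Then $\gamma(I\cap J)\ge\gamma(I^*\cap J)$.
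\end{lem}
\pf We have $\gamma(I^*\cap J)=\min\{\gamma(J),(\gamma(I)-\Phi(s))_+\}$. If $I$ meets both components of the complement of $J$, then $I\supset J$. Otherwise $\gamma(I\setminus J)\le\max\{\Phi(s),\Phi(-t)\}=\Phi(s)$, so $\gamma(I\cap J)\ge(\gamma(I)-\Phi(s))_+$.\eop

\begin{lem}\label{lem:ball}
Let $K:=\{x\in\R^p:\|x-be_1\|\le r\}$ with $b\ge0$. Let $L\subset\R^p$ be closed and convex, and let $H:=\{x:x_1\le\Phi^{-1}(\gamma_p(L))\}$. Then $\gamma_p(L\cap K)\ge\gamma_p(H\cap K)$.
\end{lem}
\pf We may assume $0<\gamma_p(L)<1$. Let $\mathcal C$ be the family of closed convex sets $M$ such that $\gamma_p(M)=\gamma_p(L)$ and $\gamma_p(M\cap K)\le\gamma_p(L\cap K)$. It contains $L$, and we must show that it contains $H$.

\paragraph{Step 1: some $M\in\mathcal C$ minimizes $\int_Mx_1\,d\gamma_p$.} Let $(M_k)$ be a minimizing sequence. All the $M_k$ have the same positive measure, so they all meet a fixed ball. The functions $\delta_k:=\mathrm{dist}(\cdot,M_k)$ are therefore convex, 1-Lipschitz and locally uniformly bounded. Along a subsequence, they converge locally uniformly to a convex function $\delta\ge0$. The set $M:=\{\delta=0\}$ is closed and convex.

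If $x\notin M$, then $x\notin M_k$ for large $k$. Suppose now that the closed ball with center $x$ and radius $\epsilon>0$ lies in $M$. Whenever $x\notin M_k$, a separating hyperplane provides a point of this ball where $\delta_k\ge\epsilon$. Since $\delta_k\to0$ uniformly on the ball, $x\in M_k$ for large $k$. Hence $1_{M_k}\to1_M$ off the boundary of $M$. By dominated convergence, $M$ belongs to $\mathcal C$ and is a minimizer.

\paragraph{Step 2: symmetrization.} Let $v$ be a unit vector with $v_1>0$. For $u\in v^\perp$, let $I_u:=\{s:u+sv\in M\}$, which is an interval. Define
$$S:=\{u+sv:\ u\in v^\perp,\ s\in I_u^*\}.$$
This set is convex by Lemma \ref{lem:ehr}, and $\gamma_p(S)=\gamma_p(M)$ by Fubini's theorem. The set $\{s:u+sv\in K\}$ is either empty or an interval with midpoint $bv_1\ge0$. Applying Lemma \ref{lem:int} on each line gives $\gamma_p(S\cap K)\le\gamma_p(M\cap K)$. Thus the closure $\overline S$ belongs to $\mathcal C$.

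Since $I_u$ and $I_u^*$ have the same measure,
$$\int_Mx_1\,d\gamma_p-\int_Sx_1\,d\gamma_p=v_1\int_{v^\perp}\left[\int_{I_u}s\,d\gamma(s)-\int_{I_u^*}s\,d\gamma(s)\right]d\gamma_{p-1}(u).$$
The bracket is nonnegative, and it vanishes only if $I_u$ and $I_u^*$ agree up to a null set. By minimality of $M$, the sets $M$ and $\overline S$ agree almost everywhere. Both are closed and convex with nonempty interior, so $M=\overline S$. In particular, $M-tv\subset M$ for all $t>0$.

\paragraph{Step 3: conclusion.} Step 2 applies to every unit vector $v$ with $v_1>0$. Therefore, if $M$ contains a point $x$, it contains every point whose first coordinate is smaller than $x_1$. So $M$ is a half-space $\{x_1\le a\}$, and $M=H$ because they have the same measure.\eop

\subsection{The Gaussian inequality}

\begin{prop}\label{prop:gauss}
Let $(X,Y)\in\R^p\times\R^q$ be Gaussian with $X\sim\mathcal N(0,I_p)$. Let $A\subset\R^q$ be closed and convex, with $\pi:=P(Y\in A)>0$. Let $m\in\R^p$, $b:=\|m\|$ and $r>0$. Then $P(\|X-m\|\le r\mid Y\in A)$ is at least
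\begin{enumerate}
\item[(i)] $P(\|X\|\le r)$, if $b=0$ and $\pi\ge1/2$;
\item[(ii)] $c(b,\pi,1)$, if $\pi\le1/2$;
\item[(iii)] $\cl(b,\pi)$, in all cases.
\end{enumerate}
\end{prop}

\paragraph{Step 1: reduction to one dimension.} After rotating $X$, we may assume $m=be_1$. We may also write $Y=EY+\Gamma X+\Lambda W$, where $\Gamma=\mathrm{Cov}(Y,X)$ and $W\sim\mathcal N(0,I_q)$ is independent of $X$. Define
\begin{gather*}
L:=\{(x,w):EY+\Gamma x+\Lambda w\in A\},\qquad d(w):=\Phi^{-1}(\gamma_p(L_w)),\\
f(y):=P(y\le d(W)).
\end{gather*}
The function $f$ is non-increasing, and $\int f\,d\gamma=E[\Phi(d(W))]=\pi$. The set $L$ is closed and convex, so $\{(y,w):y\le d(w)\}$ is convex by Lemma \ref{lem:ehr}. A second application of that lemma shows that $h:=\Phi^{-1}\circ f$ is concave.

Let $G(t):=P(t^2+X_2^2+\dots+X_p^2\le r^2)$, which is even and non-increasing in $|t|$. Applying Lemma \ref{lem:ball} to each section $L_w$ yields
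\begin{equation}\label{eq:red}
P(\|X-m\|\le r,\ Y\in A)\ge P(\|X-be_1\|\le r,\ X_1\le d(W))=\int G(y-b)f(y)\,d\gamma(y).
\end{equation}
We can write $G(t)=P(|t|\le R)$, where $R:=(r^2-X_2^2-\dots-X_p^2)^{1/2}$ if this is real and $R:=-1$ otherwise. Hence, for any bounded Borel function $\varphi$,
\begin{equation}\label{eq:mix}
\int G(y-b)\varphi(y)\,d\gamma(y)=E\int_{|y-b|\le R}\varphi(y)\,d\gamma(y).
\end{equation}

\paragraph{Step 2: the even part of $f$.} Let $e(y):=(f(y)+f(-y))/2$. We claim that
\begin{equation}\label{eq:mono}
0\le s<t\ \text{ and }\ e(t)>1/2\quad\Longrightarrow\quad e(s)\ge e(t).
\end{equation}
Since $e(t)>1/2$, there are real numbers $a_\pm\le h(\pm t)$ with $\Phi(a_+)+\Phi(a_-)>1$. Then $a:=(a_++a_-)/2>0$. Let $\tau:=(a_+-a_-)/2$. By concavity, $h(\pm s)\ge a\pm\tau s/t$. Because $a>0$, the function $\lambda\mapsto\Phi(a+\lambda)+\Phi(a-\lambda)$ is non-increasing in $|\lambda|$. Thus $2e(s)\ge\Phi(a_+)+\Phi(a_-)$, and \eqref{eq:mono} follows by letting $a_\pm\uparrow h(\pm t)$.

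Let $\kappa:=\max(\pi,1/2)$. We deduce that for all $t\ge0$,
\begin{equation}\label{eq:tail}
\int_{|y|>t}f\,d\gamma=\int_{|y|>t}e\,d\gamma\le2\kappa\,\Phi(-t).
\end{equation}
This is clear if $e\le\kappa$ on $(t,\infty)$. Otherwise, \eqref{eq:mono} shows that $e>\kappa$ on $[0,t]$. The integral is then at most $\pi-\kappa(1-2\Phi(-t))\le2\kappa\Phi(-t)$.

\paragraph{Step 3: proof of (i).} If $\pi\ge1/2$, then \eqref{eq:tail} says that $\int_{|y|\le t}(f-\pi)\,d\gamma\ge0$ for all $t$. By \eqref{eq:mix}, $\int Gf\,d\gamma\ge\pi\int G\,d\gamma=\pi P(\|X\|\le r)$. Together with \eqref{eq:red}, this gives (i).

\paragraph{Step 4: proof of (ii).} Let $\pi\le1/2$, so that $z_\pi\le0$. Define
$$\Delta(t):=\int_t^\infty\big(f(y)-1\{y\le z_\pi\}\big)\,d\gamma(y).$$
The function $\Delta$ is non-increasing on $[0,\infty)$. For $t\ge0$, \eqref{eq:tail} gives
$$\int_{|y|\le t}f\,d\gamma\ge(\pi-\Phi(-t))_+=\gamma\big([-t,t]\cap(-\infty,z_\pi]\big),$$
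that is, $\Delta(-t)\ge\Delta(t)$. Therefore $\Delta(b+t)\le\Delta(|b-t|)\le\Delta(b-t)$, which means that
$$\int_{|y-b|\le t}f\,d\gamma\ge\int_{|y-b|\le t}1\{y\le z_\pi\}\,d\gamma.$$
By \eqref{eq:mix}, the right-hand side of \eqref{eq:red} is at least $\pi c(b,\pi,1)$.

\paragraph{Step 5: proof of (iii).} Let $f_\rho(y):=P(\rho y+\sqrt{1-\rho^2}N\le z_\pi)$, so that
$$\pi c(b,\pi,\rho)=\int G(y-b)f_\rho(y)\,d\gamma(y).$$
This expression is continuous in $\rho$ and 1-Lipschitz in $\pi$. Hence $\psi(\pi):=\pi\cl(b,\pi)$ is well defined and 1-Lipschitz. For $\rho\ge0$, the function $f_\rho$ is non-increasing and $f_{-\rho}(y)=f_\rho(-y)$. Thus
$$\pi c(b,\pi,-\rho)-\pi c(b,\pi,\rho)=\int_0^\infty[G(y-b)-G(y+b)]\,[f_\rho(-y)-f_\rho(y)]\,d\gamma(y)\ge0,$$
and $\cl(b,\pi)$ is also the minimum over $\rho\in[-1,1]$. In view of \eqref{eq:red}, it remains to show that
\begin{equation}\label{eq:goal}
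\int G(y-b)\,\Phi(h(y))\,d\gamma(y)\ge\psi\left(\int\Phi(h)\,d\gamma\right).
\end{equation}

We first regularize $h$. For $k\ge1$, let
$$h_k(y):=g_k(y)-y^2/k,\qquad g_k(y):=\sup_{s\in\R}\big\{\min(h(s),k)-k^2|y-s|\big\}.$$
Since $h\not\equiv-\infty$, the function $g_k$ is finite, concave and $k^2$-Lipschitz. Moreover, $h_k(y)\to h(y)$ at every continuity point of the monotone function $h$, and thus almost everywhere. By dominated convergence and the continuity of $\psi$, it suffices to prove \eqref{eq:goal} for each $h_k$.

Fix $k$ and let $\pi_k:=\int\Phi(h_k)\,d\gamma\in(0,1)$. For $t>0$, let $\ell_t$ be the affine function that agrees with $h_k$ at $b-t$ and $b+t$. The map $t\mapsto\int\Phi(\ell_t)\,d\gamma$ is continuous. As $t\downarrow0$, $\ell_t$ tends to a supporting line of the strictly concave function $h_k$, so this map has a limit larger than $\pi_k$. As $t\to\infty$, the slope of $\ell_t$ stays bounded while $\ell_t(b)\le h_k(b)-t^2/k$, so the map tends to $0$. We can therefore choose $t>0$ such that $\int\Phi(\ell_t)\,d\gamma=\pi_k$.

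By concavity, $h_k\ge\ell_t$ on $[b-t,b+t]$ and $h_k\le\ell_t$ elsewhere. Hence, for all $y$,
$$[G(y-b)-G(t)]\,[\Phi(h_k(y))-\Phi(\ell_t(y))]\ge0.$$
Integrating gives $\int G(y-b)\Phi(h_k(y))\,d\gamma\ge\int G(y-b)\Phi(\ell_t(y))\,d\gamma$. Finally, write $\ell_t(y)=a-vy$ and $\rho:=v/\sqrt{1+v^2}$. Then $z_{\pi_k}=a/\sqrt{1+v^2}$, and the last integral equals $\pi_kc(b,\pi_k,\rho)\ge\psi(\pi_k)$. This proves \eqref{eq:goal}.\eop

\subsection{Theorems \ref{thm:main}--\ref{thm:alt} and their corollaries}

\paragraph{Passing to the limit.} The following argument also applies in the setting of Theorem \ref{thm:inf}. Let $T_n:=\max_j(T_{j,n}-c_{j,n})$, so that $\mathcal P_n=\{T_n\le0\}$. The function $T$ is convex and continuous, and $(\widehat Z_1,T_n)$ converges in distribution to $(Z_1,T(Z_2))$ by the continuous mapping theorem. By log-concavity, $t\mapsto\log P(T(Z_2)\le t)$ is concave. It is finite near $0$ because $P(T(Z_2)<0)>0$. It is therefore continuous at $0$, and $P(T(Z_2)=0)=0$. For a convex Borel set $C$, we also have $P(Z_1\in\partial C)=0$. The portmanteau theorem now gives $P(\mathcal P_n)\to\pi$ and
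\begin{equation}\label{eq:limit}
\lim_{n\to\infty}P(\widehat Z_1\in C\mid\mathcal P_n)=P(Z_1\in C\mid Z_2\in A).
\end{equation}
In particular, $\CC=P(\|Z_1\|\le r\mid Z_2\in A)$.

\paragraph{Theorem \ref{thm:alt}.} Apply Proposition \ref{prop:gauss}(iii) with $X=Z_1-\mu_1$, $Y=Z_2$ and $m=-\mu_1$. This gives \eqref{eq:alt}. For equality, let $u$ be a unit vector with $\mu_1=-\|\mu_1\|u$, and let $\rho$ attain the minimum in $\cl$. Take $Z_2=\rho u'(Z_1-\mu_1)+\sqrt{1-\rho^2}N$ and $T(x)=x-z_\pi$. This design arises, for example, with sample means of normal observations. If $\pi\le1/2$, Proposition \ref{prop:gauss}(ii) applied to one-sided tests gives $c(b,\pi,\rho)\ge c(b,\pi,1)$ for all $\rho$.

\paragraph{Theorem \ref{thm:main} and Corollary \ref{cor:main}.} By symmetry, $P(\|X\|\le r\mid X_1\le0)=1-\alpha$. So \eqref{eq:main} follows from Proposition \ref{prop:gauss}(i) and (ii). Equality holds for the test above, with $\rho=0$ if $\pi\ge1/2$ and $\rho=1$ otherwise.

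If $\pi<1/2$, let $a:=-z_\pi>0$. The bound equals $E[G(X_1)\mid|X_1|\ge a]$. The function $G$ is non-increasing in $|t|$, positive near $0$, and zero for $|t|>r$. Hence the bound is strictly smaller than $E[G(X_1)\mid|X_1|<a]$, and therefore strictly smaller than $E[G(X_1)]=1-\alpha$. The corollary is a restatement of the case $\pi\ge1/2$.

\paragraph{Theorem \ref{thm:F}.} We may replace $C$ by its closure. The set $A$ is a centered ball and $Z_2\sim\mathcal N(0,I_q)$. Proposition \ref{prop:gauss}(i), with $X=Z_2$ and $Y=Z_1$, gives
$$P(Z_1\in C,\ Z_2\in A)\ge P(Z_1\in C)P(Z_2\in A).$$
We conclude with \eqref{eq:limit}. If instead $Z_1$ and $Z_2$ have the same first coordinate and $C=\{x:x_1\le-a\}$ with $a>0$, the previous paragraph shows that this inequality is strictly reversed.

\paragraph{Theorem \ref{thm:inf}.} By tightness, $Z_2$ lies almost surely in a separable closed subspace. By the Hahn--Banach theorem and separability, the intersection of $A$ with that subspace is defined by countably many inequalities $\lambda_i(x)\le a_i$, where the $\lambda_i$ are continuous linear functionals. Let $E_k:=\{\lambda_i(Z_2)\le a_i,\ i\le k\}$. Proposition \ref{prop:gauss}(iii), with $Y=(\lambda_i(Z_2))_{i\le k}$, gives $P(\|Z_1\|\le r,\ E_k)\ge\psi(P(E_k))$. The events $E_k$ decrease to $\{Z_2\in A\}$ up to a null set, and $\psi$ is continuous. This proves \eqref{eq:alt}. When $\mu_1=0$, Proposition \ref{prop:gauss}(i) and (ii) show that $\cl(0,\pi)$ is the right-hand side of \eqref{eq:main}.

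\paragraph{Corollary \ref{cor:alt}.} By Theorem \ref{thm:alt}, it suffices to show that $\cl(b,\pi)$ is non-increasing in $b$ and non-decreasing in $\pi$. Let $\phi$ be the standard normal density. For $\rho,b,t\ge0$, we have $f_\rho(b+t)\phi(b+t)\le f_\rho(b-t)\phi(b-t)$. So $b\mapsto\int_{|y-b|\le t}f_\rho\,d\gamma$ is non-increasing, and the first claim follows from \eqref{eq:mix}.

Next, let $\pi<\pi'$. Combine a one-sided test attaining $\cl(b,\pi')$ with an independent one-sided test that is passed with probability $\pi/\pi'$. The result is a convex pre-test, passed with probability $\pi$, whose conditional coverage is $\cl(b,\pi')$. By Proposition \ref{prop:gauss}(iii), $\cl(b,\pi')\ge\cl(b,\pi)$.

\subsection{Proof of Proposition \ref{prop:exact}}

We use the notation of the proof of Proposition \ref{prop:gauss}, with $X=Z_1$, $Y=Z_2$, $b=0$ and $\Gamma=\Sigma_{12}'$. If $A+\Gamma x=A$ for all $x$, then $\{Z_2\in A\}$ depends on $W$ only, and $\CC=1-\alpha$.

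Conversely, suppose that $\CC=1-\alpha$. Then Step 3 holds with equality. Since $P(R>0)>0$, there is a $t>0$ such that $\int_{|y|\le t}(e-\pi)\,d\gamma=0$. The integral over $|y|>t$ then vanishes too, so $e(t')\ge\pi>1/2$ for some $t'>t$. By \eqref{eq:mono}, $e\ge\pi$ on $[0,t]$, and thus $e=\pi$ almost everywhere on $[0,t]$. By \eqref{eq:mono} again, $e\le\pi$ on $(t,\infty)$, and thus $e=\pi$ almost everywhere there as well.

It follows that $f\ge2\pi-1>0$ almost everywhere. The function $h$ is then concave, non-increasing and bounded below on $\R$, so it is constant. Hence $f\equiv\pi$ and $P(d(W)=+\infty)=\pi>0$. For some $w$, the closed set $L_w$ therefore has full measure, and $L_w=\R^p$. This means that $A$ contains an affine subspace parallel to the range of $\Gamma$. A closed convex set containing a line is invariant under translations along that line. So $A+\Gamma x=A$ for all $x$.

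\subsection{Proof of Proposition \ref{prop:general}}

Write $Z_1$ as a linear function, and $Z_2$ as an affine function, of a vector $V\sim\mathcal N(0,I_k)$. Then $\{Z_1\in C\}=\{V\in K\}$ and $\{Z_2\in A\}=\{V\in L\}$, where $K=-K$ and $L$ are convex. The set $M:=L\cap(-L)$ is convex and symmetric, and $1_L+1_{-L}\le1+1_M$. By the symmetry of $K$ and Royen's inequality,
$$\gamma_k(L\setminus K)=\frac12\int_{K^c}(1_L+1_{-L})\,d\gamma_k\le\frac{\alpha+\gamma_k(M\setminus K)}2\le\frac{\alpha(1+\gamma_k(M))}2\le\frac{\alpha(1+\pi)}2.$$
The result follows by dividing by $\pi$ and using \eqref{eq:limit}.

\end{document}
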